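# The supersymmetric *Grande Bouffe*: higher spin symmetry breaking for arbitrary multiplets in AdS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the Higgs mechanism for free higher spin fields in $AdS_D$, $D\ge4$, for every Young diagram, both statistics and every AdS superalgebra. To each unitary long multiplet we associate covariant, gauge invariant and supersymmetric field equations, analytic in a parameter $m$ whose square is the anomalous dimension. At $m=0$ the equations and the supersymmetry transformations split according to the recombination rules of the boundary theory. Each gauge field is a $p$-form in a finite-dimensional representation of $so(D-1,2)$, and it eats a $(p-1)$-form in the same representation. The Goldstone field stays massive exactly when $p=1$, and its mass always has the holographic value. For $D=5$ this covers all the broken currents of $\mathcal N=4$ SYM, including those of mixed symmetry.

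## 1 Introduction

In AdS/CFT [1], a conserved current in $d$ dimensions corresponds to a gauge field in $D=d+1$ dimensions. When an interaction spoils the conservation law, the gauge field acquires a mass by absorbing a Goldstone field dual to the divergence of the current. In $\mathcal N=4$ SYM this happens to infinitely many currents at once, a process known as *La Grande Bouffe* [2]. These currents are both bosonic and fermionic, many have mixed symmetry, and they are broken in whole supermultiplets.

Totally symmetric bosons were studied from this viewpoint in [3]. Heslop and Riccioni [4] treated totally symmetric fermions. They found that the massless limit of spin $n+\frac12$ leaves a Goldstino of Dirac mass $\frac12[D+2(n-1)]$ in AdS units, and they left mixed symmetry open.

Gauge invariant Lagrangians were later given for symmetric and two-row fermions [5, 6], and mixed symmetry fields in $AdS_5$ are known in light-cone gauge [7]. Covariant equations exist for bosons of any symmetry [8, 9], and the symmetric case is worked out in [10]. Massive higher spin supermultiplets have been constructed in $AdS_3$ [11] and for $\mathcal N=1$ in $AdS_4$ [12]. For $D\ge5$ the recombination rules [13] and the massless equations dual to $\mathcal N=4$ SYM [14] are known, but we know of no covariant description of the supersymmetric higher spin Higgs mechanism.

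In this note we treat all these cases together, for $d\geq3$. Let $\mathfrak g$ be $so(d,2)$ or a superconformal algebra. Take any long multiplet of lowest energy $\Delta_0+m^2$, where $\Delta_0$ is its unitarity bound. We construct first order linear equations, for a set of fields independent of $m$, with three properties.

1. They are covariant, gauge invariant and $\mathfrak g$-invariant. The equations and the supersymmetry transformations are local and analytic for all real $m$. The algebra closes up to gauge transformations and field equations.

2. For $m\ne0$ they are equivalent to the massive wave equations of the components. At $m=0$ they split, together with the supersymmetry transformations, into one system for each irreducible multiplet present at threshold.

3. Suppose a component reaches its own unitarity bound at $m=0$, and its $so(d)$ weight has $p$ entries of maximal modulus $h\ge1$. After an algebraic field redefinition, regular at $m=0$, its equations are
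$$
D_F\chi=mA+\tau(C),\qquad D_FA=\sigma_m(C),\qquad \nabla C+\Pi_m(e)\,C=0 . \tag{1.1}
$$
Here $A$ is a $p$-form and $\chi$ a $(p-1)$-form, both in one finite-dimensional $so(d,2)$ module $F$ with flat derivative $D_F$. The $C$ are gauge invariant zero-forms, and all coefficients are polynomial in $m$. At $m=0$, $\chi$ describes a field of dimension $h+d-p$, which is massive for $p=1$ and massless for $p\ge2$.

The result of [4] is the case $\mathfrak g=so(d,2)$ with weight $(n+\frac12,\frac12,\dots,\frac12)$. As in that paper, we deal with free field equations and impose no reality conditions.

Our main tool is borrowed from representation theory. It is the complex that computes derived Zuckerman functors, with the action and homotopies studied in [15]. Local fields have been extracted from lowest weight modules before [16]. What we add is that the whole complex defines a gauge theory in AdS, and that the jump of its homology at the unitarity bound is the Stückelberg mechanism.

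Section 2 constructs the equations for a whole multiplet and proves their invariance and splitting. Section 3 evaluates them on the components and derives (1.1). Section 4 applies the result to $\mathcal N=4$ SYM.

## 2 Higher-spin multiplets in AdS

We set the AdS radius to one and complexify all algebras. The generators of $so(d,2)$ are the energy $E$, the rotations $J_{ij}$, and $P_i$, $K_i=P_i^\dagger$, with $[E,P_i]=P_i$ and $[K_i,P_j]=2\delta_{ij}E-2J_{ij}$. The combinations $B_i=\frac12(P_i-K_i)$ and $T_i=\frac12(P_i+K_i)$ obey
$$
[B_i,B_j]=J_{ij},\qquad [E,B_i]=T_i,\qquad [T_j,B_i]=\delta_{ij}E . \tag{2.1}
$$
The $J_{ij}$ and $B_i$ span the Lorentz algebra $\mathfrak l$, while $E$ and $T_i$ span the translations $\mathfrak t$.

We first put the long multiplet in a basis that survives the massless limit. The multiplet is freely generated by the raising operators from states of energy $\Delta_0+x$, and its scalar product is positive for $x>0$. On each energy level the Gram matrix is polynomial in $x$.

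Rellich's theorem [18] says that a Hermitian matrix analytic in a real parameter has analytic eigenvalues and analytic orthonormal eigenvectors. Applied to each $so(d)$ multiplicity space, it writes the Gram matrix as $U\,\mathrm{diag}(x^{n_\alpha}u_\alpha(x))\,U^\dagger$, with $u_\alpha>0$ for $x\ge0$. We put $x=m^2$ and conjugate the generators by
$$
\mathrm{diag}\big(m^{n_\alpha}u_\alpha^{1/2}\big)\,U^\dagger . \tag{2.2}
$$
This gives a representation $\rho_m$ on a fixed graded space, unitary for $m\neq0$ and meromorphic in $m$. We call the module $H_m$.

The matrix elements stay bounded as $m\to0$. For $P_i$ this follows by induction on the level from $\|P_iv\|^2=\|K_iv\|^2+2\langle v,Ev\rangle$. For a supercharge it follows from $\|Qv\|^2\le\langle v,\{Q^\dagger,Q\}v\rangle$. Hence $\rho_m$ is analytic and unitary at $m=0$ too. It follows that $H_0$ is a *direct sum* of irreducible multiplets. They are fixed by the character, so they are those of the recombination rules.

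For $m\ne0$, $H_m$ is unitary and free over the polynomials in $P_i$. It is therefore a finite sum of irreducible generalised Verma modules $M(\Delta_\alpha+m^2,s_\alpha)$ of $so(d,2)$, where $s_\alpha$ is an $so(d)$ weight. Rellich's theorem applied to $P_iK_i$ gives analytic orthonormal primaries, and hence an isometry
$$
H_m\simeq\bigoplus_\alpha H_m(\Delta_\alpha,s_\alpha). \tag{2.3}
$$
Each summand is the family (2.2) built for a single component. The isometry is meromorphic and bounded, so it extends analytically to $m=0$.

We now turn states into fields. Let $\Lambda$ be the exterior algebra on the $B_i$, with creation operators $\varepsilon_i$ and annihilation operators $\iota^i$. Let $\mathcal C_q$ be the space of functions
$$
f:\ Spin(D)\to\Lambda^q\otimes H_m,\qquad f(ug)=u\,f(g)\quad\text{for }u\in Spin(d),
$$
that are finite sums of matrix elements. For $X\in\mathfrak l$, denote by $\ell(X)f$ and $\nu(X)f$ the derivatives at $t=0$ of $f(e^{-tX}g)$ and $f(ge^{tX})$. Write $X^i(g)$ for the coefficient of $B_i$ in $\mathrm{Ad}_gX$, and set $\theta=\rho_m+\ell$. For $Y\in\mathfrak g$ we define
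$$
\partial=\iota^i\theta(B_i),\qquad (\pi(Y)f)(g)=\rho_m(\mathrm{Ad}_gY)f(g),\qquad \varepsilon(X)=X^i(g)\,\varepsilon_i . \tag{2.4}
$$
By construction $\pi$ is a representation commuting with $\varepsilon$, both $\pi$ and $\varepsilon$ are covariant under $\nu$, and $\partial$ commutes with $\nu$. In addition,
$$
\partial^2=0,\qquad[\partial,\pi(Y)]=0,\qquad\{\partial,\varepsilon(X)\}=\pi(X)-\nu(X). \tag{2.5}
$$

To check these, note that equivariance of $f$ makes $\theta(J_{ij})$ equal to minus the rotation acting on $\Lambda$. Then $\partial^2$ is proportional to $\iota^i\iota^j(\varepsilon_i\iota^j-\varepsilon_j\iota^i)=0$. The second identity holds because $\ell(B_i)\mathrm{Ad}_gY=-[B_i,\mathrm{Ad}_gY]$ cancels the commutator with $\rho_m(B_i)$. For the third, write $\mathrm{Ad}_gX=X^iB_i+X_J$, with $X_J$ a rotation. Then
$$
\{\partial,\varepsilon(X)\}=X^i\theta(B_i)+\iota^i\varepsilon_j\,[X_J,B_i]^j=X^i\theta(B_i)+\theta(X_J).
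$$
This is $\pi(X)-\nu(X)$, since $\nu(X)=-\ell(\mathrm{Ad}_gX)$ at the point $g$.

Let $e$ be the $\mathfrak t$-valued vielbein of AdS, and let $\nabla$ be the Lorentz covariant exterior derivative, with the spin connection acting through $\nu$. We have $\nabla e=0$, and the curvature is $R=-e\wedge e$. Taking one-forms to anticommute with $\varepsilon_i$ and $\iota^i$, we define
$$
\mathcal D=\nabla+\partial+\pi(e)+\varepsilon(R). \tag{2.6}
$$
Only three terms survive in its square, and they cancel:
$$
\mathcal D^2=\nabla^2+\pi(e)^2+\{\partial,\varepsilon(R)\}=\nu(R)-\pi(R)+\big(\pi(R)-\nu(R)\big)=0 .
$$
The field $\Phi$ is a sum over $q$ of $q$-forms with values in $\mathcal C_q$. The gauge parameter $\Xi$ is a sum of $(q-1)$-forms with values in $\mathcal C_q$. The field equation and gauge symmetry are
$$
\mathcal D\Phi=0,\qquad\delta\Phi=\mathcal D\,\Xi . \tag{2.7}
$$
Under $\nu$ we have $\mathcal C=\bigoplus_\lambda V_\lambda\otimes\mathcal C(\lambda)$, where the $V_\lambda$ are the finite-dimensional irreducible Lorentz representations, or *types*. Fields may have components of infinitely many types. This is harmless, because (2.6) connects each type to finitely many others.

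If $\eta$ is a $\mathfrak g$-valued Killing parameter, $\nabla\eta+[e,\eta]=0$, then $[\mathcal D,\pi(\eta)]=0$. Thus $\delta\Phi=\pi(\eta)\Phi$ realises $\mathfrak g$, with Killing spinors giving supersymmetry. For $\eta=\eta_{\mathfrak l}+i_ve$ in $so(d,2)$, one has $\nabla\eta_{\mathfrak l}=-i_vR$, and therefore
$$
\{\mathcal D,\,i_v+\varepsilon(\eta_{\mathfrak l})\}=\pi(\eta)+\{\nabla,i_v\}-\nu(\eta_{\mathfrak l}).
$$
So on shell $\pi(\eta)$ is minus the usual Lie derivative along $v$, up to a gauge transformation.

Most components of $\Phi$ are auxiliary, and we eliminate them uniformly in $m$. Call $E-m^2+q$ the level. The part $\partial_P=\frac12\iota^iP_i$ of $\partial$ preserves the level, and the rest lowers it. Now $\partial_P$ is the Koszul differential of $H_m$ over the polynomials in $P_i$. For a free module its homology consists of the generators, at $q=0$. For the finitely generated module $H_0$ its homology is finite-dimensional. Two facts follow:

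- For $m\neq0$ the homology of $\partial$ is represented by the functions with $q=0$ valued in the $so(d,2)$ primaries. Its dimension in each type is independent of $m\ne0$.
- There is an $N$ such that $\partial_P$ is exact at all levels above $N$, for all real $m$.

Above level $N$, let $\mathcal U$ be the orthogonal complement of $\ker\partial_P$. It is analytic in $m$, because exactness keeps the ranks constant. Since $\partial$ is triangular in the level, $\mathcal C=\mathcal C^{\le N}\oplus\mathcal U\oplus\partial\mathcal U$.

The complex $\mathcal C^{\le N}(\lambda)$ is finite-dimensional, and we apply Rellich's theorem to its Laplacian $\Box=\{\partial,\partial^\dagger\}$. Let $\mathcal W(\lambda)$ be spanned by the eigenvectors whose eigenvalues vanish at $m=0$. This space and its orthogonal complement are preserved by $\partial$ for small $m$, hence for all $m$ by analyticity. The other eigenvalues never vanish, since $\dim\ker\Box$ is constant for $m\neq0$. So $\partial^\dagger\Box^{-1}$ contracts the complement.

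We have obtained an inclusion $\mathcal I$ of $\mathcal W$, a projection $\mathcal P$ onto it and a homotopy $\mathcal G$. They are Lorentz covariant and analytic in $m$, and
$$
\mathcal P\mathcal I=1,\qquad\{\partial,\mathcal G\}=1-\mathcal I\mathcal P,\qquad \mathcal G^2=\mathcal G\mathcal I=\mathcal P\mathcal G=0 .
$$
Given such data, the perturbation lemma [17] eliminates the complement of $\mathcal W$. With $\Sigma=\pi(e)+\varepsilon(R)$, the system (2.7) is equivalent to the one defined on $\mathcal W$-valued forms $\phi$ by
$$
\mathcal D'=\nabla+\mathcal P\partial\mathcal I+\mathcal P\Sigma(1+\mathcal G\Sigma)^{-1}\mathcal I . \tag{2.8}
$$
More precisely, $\mathcal I'=(1+\mathcal G\Sigma)^{-1}\mathcal I$ and $\mathcal P'=\mathcal P(1+\Sigma\mathcal G)^{-1}$ intertwine $\mathcal D'$ and $\mathcal D$. They satisfy $\mathcal P'\mathcal I'=1$ and $\mathcal I'\mathcal P'=1-\{\mathcal D,\mathcal G'\}$, where $\mathcal G'=\mathcal G(1+\Sigma\mathcal G)^{-1}$. The geometric series terminate because $\Sigma$ raises the form degree. They contain no $\nabla$ because it anticommutes with $\mathcal G$.

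The symmetry transformations become
$$
\delta_\eta\phi=\mathcal P'\pi(\eta)\,\mathcal I'\phi , \tag{2.9}
$$
and contain no derivatives. As operators they obey
$$
\delta_\eta\delta_{\eta'}=\mathcal P'\pi(\eta)\pi(\eta')\mathcal I'-\{\mathcal D',\,\mathcal P'\pi(\eta)\mathcal G'\pi(\eta')\mathcal I'\}.
$$
The last term is a gauge transformation plus a field equation. This proves property 1.

At $m=0$, the space $\mathcal W$ is the homology of $\partial$. Every ingredient of (2.8) and (2.9) is built from the generators and the scalar product, and so commutes with the orthogonal projectors onto the irreducible multiplets in $H_0$. This proves the splitting in property 2.

For the same reason, (2.3) makes $\mathcal D'$ a direct sum over the $so(d,2)$ components for every $m$. It remains to identify the equations of one component.

## 3 Higher-spin fields of arbitrary symmetry

We begin with a Verma module $M(\Delta,s)$. Its homology $W(\Delta,s)$ consists of the functions $f$ valued in the primaries. By Frobenius reciprocity it contains, once each, the types $\lambda$ whose restriction to $so(d)$ contains $s$:
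$$
\lambda_1\ge s_1\ge\lambda_2\ge s_2\ge\dots , \tag{3.1}
$$
where the last member of the chain is taken in modulus.

For $Y\in\mathfrak t$ write $\mathrm{Ad}_gY=aE+b^iT_i$. By (2.1), $\ell(B_i)a=b^i$ and $\ell(B_i)b^j=\delta^{ij}a$. On primaries $T_i$ acts as $B_i$, so
$$
\pi(Y)f=(\Delta-d)\,af-b^i\ell(B_i)f+\partial(b^j\varepsilon_jf).
$$
The Lorentz Casimir $c$ acts on these functions as $\ell(B_i)\ell(B_i)$ plus a constant. Hence $[c,a]=d\,a+2b^i\ell(B_i)$. On homology, the block from type $\lambda$ to type $\lambda'$ is therefore
$$
\pi(Y)_{\lambda'\lambda}=\Big[\Delta-\frac d2+\frac{c_\lambda-c_{\lambda'}}2\Big]\,a(Y)_{\lambda'\lambda},\qquad c_\lambda=\sum_i\lambda_i(\lambda_i+d+1-2i). \tag{3.2}
$$
This is the spectrum generating relation of [19]. The factor $a(Y)_{\lambda'\lambda}$ is a Clebsch–Gordan map independent of $\Delta$. If $\lambda^+$ is obtained by raising $|\lambda_j|$ by one, the bracket equals
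$$
\Delta+|\lambda_j|+1-j\quad(\lambda^+\to\lambda),\qquad\quad\Delta-d-|\lambda_j|-1+j\quad(\lambda\to\lambda^+). \tag{3.3}
$$

We need one consequence of the Gelfand–Tsetlin formulae [20]. Suppose that two $so(n)$ weights differing by one box occur in an irreducible $so(n+1)$ module. Then the generators outside $so(n)$ connect them, and the one commuting with $so(n-1)$ does so on every $so(n-1)$ weight that they share. For $n=d+1$, this shows that $a_{\lambda'\lambda}\ne0$ whenever $\lambda,\lambda'$ obey (3.1) and differ by one box.

The equation $\nabla f+\pi(e)f=0$ is a massive wave equation in unfolded form. The first coefficient in (3.3) is positive in the unitary range, recalled below. Every $f_\lambda$ is thus a derivative of the component with the fewest boxes.

For a fermion this component is the $\gamma$-traceless tensor-spinor $\psi=\int dg\,g^{-1}f(g)$. Here the primaries are viewed as tensor-spinors with spatial indices, on which the gamma matrix along $E$, normalised to square to one, equals $\pm1$. The divergence of $\psi$ vanishes, because no smaller type is available. Then $\gamma\cdot\nabla\psi$ is $\gamma$-traceless, so only the blocks of (3.2) between lowest types contribute to it. These have $c_\lambda=c_{\lambda'}$, and contracting $a$ with the gamma matrices produces the gamma matrix along $E$. We find
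$$
\Big[\gamma\cdot\nabla\pm\Big(\Delta-\frac d2\Big)\Big]\psi=0,\qquad\gamma\cdot\psi=0,\qquad\nabla\cdot\psi=0 . \tag{3.4}
$$
Conversely, (3.4) leaves free at most the symmetrised $\gamma$-traceless derivatives of $\psi$. By Pieri's rule these are the types (3.1), so the unfolded equation imposes nothing further.

For a boson the same argument gives a transverse traceless tensor. The difference of the $so(d,2)$ and Lorentz Casimirs gives
$$
\nabla^2\varphi=\Big[\Delta(\Delta-d)-\sum_i|s_i|\Big]\varphi , \tag{3.5}
$$
as in [8]. If $d$ is even and the last entry of $s$ is non-zero, the diagonal block of (3.2) also fixes the curl of $\varphi$ in terms of $\varphi$. This is the self-duality condition of odd dimensions.

This completes the proof of property 2. It also describes, for all $m$, the components that stay above their unitarity bound.

The supersymmetry acting on these fields is that of the original multiplet. Indeed, a state $v$ defines a distribution $f_v$ supported on $Spin(d)$, with value $uv$ at $u$, and $\pi(Y)f_v=f_{Yv}$. Its homology class is non-zero for every primary. For $m\ne0$ this embeds $H_m$, as a $\mathfrak g$-module, in the values of the zero-forms at a point.

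We now consider a component at threshold, and recall the relevant representation theory [21]. Put $h=s_1$, and let $p$ be the number of entries of modulus $h$. The unitarity bound is $\frac{d-2}2$ for $h=0$ and $\frac{d-1}2$ for $h=\frac12$. For $h\ge1$ it is
$$
\Delta_*=h+d-p-1 .
$$
Let $s^{(k)}$ be obtained by lowering by one the moduli of the last $k$ of these $p$ entries, and put $M_k=M(\Delta_*+k,s^{(k)})$. The irreducible quotients $L$ of $M_0$ and $L'$ of $M_1$ fit into the exact sequences
$$
0\to L'\to M_0\to L\to0,\qquad 0\to M_p\to\dots\to M_1\to M_0\to L\to0 . \tag{3.6}
$$
Each map between Verma modules sends a primary $v$ to $P_i\kappa^iv$, with $\kappa^i$ an $so(d)$ Clebsch–Gordan map.

Let $W_k$ be the homology of $M_k$. Since $P_i\kappa^if$ is homologous to $-2\kappa^i\ell(B_i)f$, the induced map $W_{k+1}\to W_k$ is proportional to
$$
\mathrm{grad}=\kappa^i\ell(B_i).
$$
The Gelfand–Tsetlin statement for $n=d$ shows that it is non-zero on every type common to the two spaces.

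Among the types occurring in $W_0,\dots,W_p$, let $S_j$ be those with exactly $j$ entries of modulus at least $h$. By (3.1), the types of $W_k$ are $S_{p-k+1}\cup S_{p-k}$. They cancel in pairs along the resolution (3.6), and along its truncation resolving $L'$. The homology that remains, and hence the field content of (2.8), is

| Module | Zero-forms $C$ | Other field, of types $S_0$ |
|---|---|---|
| $L$ | $S_{p+1}$ | $p$-form $A$ |
| $L'$ | $S_p$ | $(p-1)$-form $\chi$ |

The set $S_0$ is finite, and the components of $\chi$ carry a representation $F$ of $so(d,2)$. For $p\ge2$ this is because they form a whole homology group. For $p=1$ they form a submodule of $W_1$, because the second coefficient in (3.3) vanishes for $j=1$, $\lambda_1=h-1$. The branching rule identifies $F$ as the irreducible module of highest weight
$$
(\underbrace{h-1,\dots,h-1}_{p+1},s_{p+1},s_{p+2},\dots), \tag{3.7}
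$$
up to the sign of the last entry when $d$ is even.

Next we find the mass term. For $m\neq0$ there is no homology of type $\lambda\in S_0$. So the two basis vectors of $\mathcal W(\lambda)$, of degrees $p$ and $p-1$, satisfy $\partial w=z_\lambda(m)w'$, where $z_\lambda$ vanishes only at $m=0$. We claim that this zero is simple.

The vectors with $n_\alpha\ge n$ in (2.2) span a submodule of $M_0$, by Jantzen's construction [22]. For $n=1$ it is the irreducible module $L'$, whose primary has squared norm proportional to $m^2$. Hence all $n_\alpha\le1$. The block of $\rho_m$ from $L$ to $L'$ is then $m\beta+O(m^2)$, where $\beta$ is the corresponding block in $M_0$. Differentiating $\partial w=z_\lambda w'$ and passing to the homology of $L'$ gives
$$
z_\lambda'(0)\,[w']=[\iota^i\beta(B_i)w].
$$
The right side is the connecting homomorphism of the first sequence in (3.6). It is an isomorphism on these types, because $M_0$ has no homology in $S_0$. Thus $z_\lambda'(0)\neq0$.

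For $m\ne0$ the zero-forms $C$ are coordinates on the homology, so they obey (3.2). We must normalise them with a basis that remains a basis at $m=0$. On $S_{p+1}$ the functions valued in the primaries will do, so $C=f$. On $S_p$ we need functions $f'$ valued in the normalised primaries of $L'$. Those states are proportional to $m^{-1}P_i\kappa^iv$, so the regular variable is $C=mf\propto\mathrm{grad}f'$. This gives the last equation of (1.1), with
$$
\Pi_m(e)_{\lambda'\lambda}=m^{\,r(\lambda')-r(\lambda)}\Big[\Delta_*+m^2-\frac d2+\frac{c_\lambda-c_{\lambda'}}2\Big]a(e)_{\lambda'\lambda}, \tag{3.8}
$$
where $r=1$ on $S_p$ and $r=0$ on $S_{p+1}$. By (3.3), with $j=p+1$ and $|\lambda_j|=h-1$, the coefficients connecting the two sets are
$$
m\quad(S_p\to S_{p+1}),\qquad\quad m\,(2h+d-2p-2+m^2)\quad(S_{p+1}\to S_p). \tag{3.9}
$$
So $\Pi_m$ is polynomial in $m$, and the two sets decouple at $m=0$.

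By form degree, the $\chi$ component of (2.8) reads
$$
\nabla\chi+t_m(e)\chi=z(m)A+\tau_m(C),
$$
after absorbing a sign in $A$. Here $t_m$ and $\tau_m$ are analytic, $\tau_m$ contains $p$ vielbeins, and $\nabla+t_0(e)=D_F$. Only $S_p$ enters $\tau_m$, since $S_{p+1}$ and $S_0$ differ by at least $p+1$ boxes. We redefine
$$
A\ \longrightarrow\ m^{-1}\big[z(m)A-(t_m-t_0)(e)\chi+(\tau_m-\tau_0)(C)\big].
$$
This is analytic and invertible for all $m$, because the zeros of $z$ are simple. In terms of the new field we get the first equation of (1.1), with $\tau=\tau_0$. Nilpotency of $\mathcal D'$ then determines the second:
$$
m\,\sigma_m=(-1)^p\,\tau\wedge\Pi_m(e)-t_0(e)\wedge\tau . \tag{3.10}
$$
The right side vanishes at $m=0$, again by nilpotency, so $\sigma_m$ is polynomial. The gauge transformations are
$$
\delta A=D_F\xi,\qquad\delta\chi=m\,\xi+D_F\zeta,\qquad\delta C=0, \tag{3.11}
$$
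with $\zeta$ absent for $p=1$.

It remains to determine $\tau$, and to show that the potentials carry the degrees of freedom at $m=0$. From (3.9) and (3.10), $\sigma_0$ acts only on $S_{p+1}$, where
$$
\sigma_0=(-1)^p\,(2h+d-2p-2)\;\tau\wedge a(e). \tag{3.12}
$$
On the other hand, $\tau$ belongs to the equations of $L'$. In terms of $f'$, it is minus the block $S_1\to S_0$ of (3.2) for $W_1$ when $p=1$. When $p\ge2$, the module $L'$ is itself at threshold, with $p-1$ in place of $p$, and $\tau$ is its $\sigma_0$. So (3.12) fixes all the coefficients recursively.

We claim that $\sigma_0$ is non-zero on each $\lambda\in S_{p+1}$ with $\lambda_1=h$. Remove a box from row $p+1$ of $\lambda$ to get $\lambda^-\in S_p$. Then remove one from each of the first $p$ rows to get $\mu\in S_0$. The block $\lambda^-\to\mu$ of $\tau$ is non-zero, by (3.3) for $p=1$ and by induction otherwise. The block $a_{\lambda^-\lambda}$ is non-zero too. The numerical factor in (3.12) is positive, because $S_{p+1}$ is non-empty only if $d\ge2p+1$.

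The wedge product of the two blocks does not vanish either. Let $V$ be the vector representation, and apply the adjoint map to the highest weight vector $(v_1\wedge\dots\wedge v_{p+1})\otimes v_\mu$ of weight $\lambda$ in $\Lambda^{p+1}V\otimes V_\mu$. Its image in $V\otimes V_{\lambda^-}$ contains the non-zero term $v_{p+1}\otimes v_{\lambda^-}$. That image is a highest weight vector of weight $\lambda$, so it lies in the unique copy of $V_\lambda$. This proves the claim.

At $m=0$, therefore, $D_FA=\sigma_0(C)$ equates the curvature of $A$ with its Weyl tensors. The remaining $C$ in $S_{p+1}$ are their derivatives, by (3.3). Conversely, these $C$ determine $A$ locally up to a gauge transformation. This is the frame-like description of the massless field $L$ [23]. For $p=d/2$ the set $S_{p+1}$ is empty and $A$ is flat, as befits a singleton.

The decoupled equation $D_F\chi=\tau(C)$ describes $L'$, of spin $s^{(1)}$ and dimension $\Delta_*+1=h+d-p$. These are the quantum numbers of the divergence of the current. For $p\geq2$ this Goldstone field is itself a massless gauge field. For $p=1$ we have $L'=M_1$, and the lowest component of $\chi$ obeys the massive equation (3.4) or (3.5). This proves property 3.

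For fermions, the Dirac mass parameter of the Goldstino is
$$
M=h+\frac d2-p . \tag{3.13}
$$
With $h=n+\frac12$ and $p=1$ this is $\frac12[D+2(n-1)]$, the value found in [4]. As a second check, for $s=(1,0,\dots,0)$ the module $F$ is trivial, and (1.1) is the Stückelberg form of the Proca field.

Finally, consider a scalar or spinor at threshold. Its null states are generated by $P_iP_iv$ or $\gamma^iP_iv$, and form a Verma module [21]. The induced map on homology is the conformal Laplacian or the Dirac operator on $S^d$, both of which are invertible. So $L$ has no homology and $C=mf$ on every type. The equations keep the form (3.2), and no gauge field appears.

## 4 Discussion and conclusions

We now specialise to $D=5$ and $\mathfrak g=psu(2,2|4)$. The Konishi multiplet and its higher spin analogues have an $SU(4)$ singlet primary of even spin $S$ and dimension $S+2+m^2$. At $m=0$ each splits into four multiplets, $\mathcal H^{(S)}$, $\mathcal M$, $\bar{\mathcal M}$ and $\mathcal N$, with all the currents in the first [4, 13]. Equations (2.8) and (2.9) give the bulk form of this recombination. They describe one irreducible massive supermultiplet for $m\neq0$, and four separately supersymmetric systems for $m=0$.

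A current of spin $(j_1,j_2)$, with $j_1j_2\ne0$, has $s=(j_1+j_2,\,j_1-j_2)$ and $p=1$. Its dual is therefore a one-form. The Goldstone field has spin $(j_1-\frac12,j_2-\frac12)$ and is always massive. Table 1 gives the outcome for the five families of currents classified in [4]. The first two rows were treated in [3, 4], and the last three are the cases left open there.

| Current $(j_1,j_2)$ | $F$ | Goldstone dimension | Goldstone mass |
|---|---|---|---|
| $(\frac n2,\frac n2)$ | $[n-1,0,n-1]$ | $n+3$ | $\nabla^2=(n-1)(n+2)$ |
| $(\frac n2,\frac{n+1}2)$ | $[n-1,0,n]$ | $n+\frac72$ | $M=n+\frac32$ |
| $(\frac n2,\frac n2+1)$ | $[n-1,0,n+1]$ | $n+4$ | $\nabla^2=n^2+3n-1$ |
| $(\frac n2,\frac{n+3}2)$ | $[n-1,0,n+2]$ | $n+\frac92$ | $M=n+\frac52$ |
| $(\frac n2,\frac n2+2)$ | $[n-1,0,n+3]$ | $n+5$ | $\nabla^2=n^2+5n+2$ |

*Table 1. Gauge modules and Goldstone fields for the currents of $\mathcal N=4$ SYM, with $n\geq1$. The module $F$ is given by its $su(2,2)$ Dynkin labels, up to conjugation. The last column follows from (3.5) and (3.13).*

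At $m=0$ the first equation of (1.1) is invariant under shifts of $\chi$ by covariantly constant elements of $F$. For bosons these are the shift symmetries of [24]. Our construction shows that they fill supermultiplets. The mass term $\mathcal P\partial\mathcal I$ commutes with $\mathcal P\pi(\eta)\mathcal I$ and vanishes at $m=0$, so its first derivative is a map of $\mathfrak g$-modules. It is injective on the one-forms because $z'_\lambda(0)\ne0$. The shifts of the Goldstone fields thus form the same finite-dimensional $psu(2,2|4)$ module as the gauge fields dual to $\mathcal H^{(S)}$.

We have worked throughout with linear field equations. We have not constructed an action, and the anomalous dimension $m^2$ is an input for each multiplet. Deriving its dependence on the spin from the bulk requires higher spin interactions. Since (2.6) is defined for any multiplet, including products of multiplets, it may be a useful starting point for that problem.
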